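# The Pólya–Carlson dichotomy fails for compact group automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Miles and Ward conjectured that the zeta function of a compact abelian group automorphism is either rational or has its circle of convergence as a natural boundary. We disprove this conjecture, and also the weaker form that allows a natural boundary anywhere. For every radius of convergence in $(0,1)$ we construct a continuum of mixing automorphisms of connected groups whose zeta functions are transcendental and continue analytically along every path avoiding a fixed finite set. The construction works for $\mathbb Z^d$-actions, so it also disproves the general form of Lind's natural boundary conjecture. In finite dimension, we give a mixing automorphism of a two-dimensional solenoid with zeta function $(1+z)/\sqrt{1-4z^2}$.

## 1. Introduction

Let $T$ be an action of $\mathbb Z^d$ by automorphisms of a compact metrizable abelian group. For a subgroup $L$ of finite index, let $F_T(L)$ be the number of points fixed by $L$. We always require these numbers to be finite. Put
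$$a_n(T)=\sum_{[\mathbb Z^d:L]=n}F_T(L),\qquad \zeta_T(z)=\exp\sum_{n\ge1}\frac{a_n(T)}{n}z^n .$$
For $d=1$, the number $a_n(T)$ counts the fixed points of $T^n$, and $\zeta_T$ is the Artin–Mazur zeta function. For $d\ge 2$ it is Lind's zeta function [L].

**Conjecture 1** (Bell, Miles and Ward [BMW]). For $d=1$, the function $\zeta_T$ is either rational or has its circle of convergence as a natural boundary.

**Conjecture 2** (Lind [L, §7], in the form recorded in [M, MW]). For $d\ge2$, the circle $|z|=e^{-h(T)}$ is a natural boundary for $\zeta_T$, and $\zeta_T$ is meromorphic inside it. Here $h(T)$ is the entropy.

### Previous results

If the radius of convergence is $1$, Conjecture 1 follows from the Pólya–Carlson theorem, because $\zeta_T$ has integer coefficients. Everest, Stangoe and Ward [ESW] found a natural boundary of radius $1/2$ for the map dual to $x\mapsto 2x$ on $\mathbb Z[1/6]$.

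Bell, Miles and Ward proved their conjecture for ergodic solenoid automorphisms defined by inverting finitely many places, provided that no complex eigenvalue has modulus one. They also treated one-dimensional solenoids in which all primes outside a finite or very thin set are inverted. Baril Boudreau, Holmes and Nguyen [BHN] removed the eigenvalue condition. They record the general conjecture as open, with no general approach known for infinite sets of places.

Bell, Gunn, Nguyen and Saunders [BGNS] treated tori in positive characteristic. Irrational algebraic zeta functions occur in their setting, but only for maps with an iterate that has infinitely many fixed points. Such maps lie outside Conjecture 1.

Miles [M] proved Conjecture 2 for mixing actions on connected groups of finite dimension. Miles and Ward [MW] proved it on zero-dimensional groups, for mixing actions of entropy rank one and for mixing Noetherian $\mathbb Z^2$-actions.

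### New results

We say that a power series *continues outside $\Sigma$* if it has a holomorphic continuation along every path in $\mathbb C\setminus\Sigma$ starting at $0$. If $\Sigma$ is finite, no branch of such a function has a natural boundary.

**Theorem A.** *Let $C>1$. There is a finite set $\Sigma\subset\mathbb C$, with $\Sigma\cap\{|z|\le 1/C\}=\{1/C\}$, that has the following property. For every $d\ge1$ and every $\alpha>0$ there is a continuum of mixing $\mathbb Z^d$-actions $T$ by automorphisms of compact connected metrizable abelian groups such that:*

1. *$a_n(T)=C^n\,(\alpha+O(1/n))$, so that $\zeta_T$ has radius of convergence $1/C$;*
2. *$\zeta_T$ continues outside $\Sigma$;*
3. *the functions $\zeta_T$ are transcendental and pairwise distinct.*

*The same holds, without mixing, for actions on products of finite cyclic groups.*

Thus both conjectures are false. The radius of convergence never exceeds $1$, so Conjecture 1 fails at every positive radius at which the Pólya–Carlson theorem does not force it.

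Conjecture 1 also fails in finite dimension and with finite entropy.

**Theorem B.** *There are mixing automorphisms of the following kinds.*

1. *On a two-dimensional solenoid, with entropy $\log4$ and*
$$\zeta_T(z)=\frac{1+z}{\sqrt{1-4z^2}}.$$
2. *On a two-dimensional solenoid, with entropy $\log 4$ and*
$$\zeta_T(z)=(1-z)\sqrt{\frac{1+4z}{(1-4z)(1-4z^2)}}.$$
3. *On a zero-dimensional group, with entropy $\log 9$ and*
$$\zeta_T(z)=\sqrt{\frac{1+9z}{(1-9z)(1-9z^2)}}.$$
4. *On a one-dimensional solenoid, with entropy $\log2$ and an irrational zeta function that continues across its circle of convergence $|z|=1/2$ at every point except $\pm1/2$.*

In (2), (3) and (4) the radius of convergence is $e^{-h(T)}$. Example (3) contradicts Theorem 1.1 of [MW] as stated there; see the remark in §5.

The connected groups in Theorem A are infinite-dimensional, and the actions are not expansive. We make no claim about Conjecture 2 for expansive actions. In dimension one we refute Conjecture 1 as stated, but not its weaker form.

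### Method

We start from the $\mathbb F$-method of Haynes and White [HW], which refines a construction of Ward [W]. One chooses primes $p_n\equiv1 \pmod n$ and multiplies by an element of order $n$ on $\mathbb F_{p_n}$. The product automorphism has $\prod_{k\mid n}p_k$ points of period $n$. Choosing each $p_n$ in a short interval steers these numbers towards a prescribed target.

A fixed target does not suffice here. If $a_n\approx C^n$, then $p_n\approx C^{\varphi(n)}$, so rounding to a prime leaves a relative error of about $C^{-c\varphi(n)}$. Since $\liminf\varphi(n)/n=0$, this error is not exponentially small in $n$, and it gives no analytic continuation.

We therefore let the target move. We choose the primes in order of increasing $\varphi(n)$. After each choice we absorb the rounding error by adding a function that continues outside a fixed finite set and leaves the earlier coefficients unchanged. The main step, Proposition 5, produces such a function of size at most $e^{\varepsilon\varphi(n)}$.

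Successive rounding of coefficients is a classical way to show that rationality criteria of Pólya type are sharp. The covering maps of Lemma 4 appear in the work of Calegari, Dimitrov and Tang [CDT], who use them to constrain integer power series.

**Notation.** The functions $\varphi,\mu,\tau$ are the Euler, Möbius and divisor functions. We use the standard bounds $\varphi(n)\gg n^{3/4}$ and $\tau(n)\log(2n)\ll n^{1/4}$. We write $[z^k]f$ for a Taylor coefficient of $f$. For a polynomial $G$, we write $\|G\|$ for the sum of the absolute values of its coefficients.

## 2. The groups

Fix $d\ge1$. Let $(p_n)_{n\ge1}$ be a sequence in which each $p_n$ is either $1$ or an odd prime congruent to $1$ modulo $n$.

When $p=p_n>1$, use Dirichlet's theorem to choose distinct primes $\xi_{n,1},\dots,\xi_{n,d}$ such that $\xi_{n,1}$ has order $np$ modulo $p^2$ and $\xi_{n,i}\equiv1\pmod p$ for $i\ge2$. Make this choice by a fixed rule depending only on $(n,p)$. Then $\xi_{n,1}$ has order $n$ modulo $p$, and $v_p(\xi_{n,1}^n-1)=1$.

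Put $M_n=0$ if $p_n=1$. Otherwise let $M_n$ be the localization $\mathbb Z_{(p_n)}\subset\mathbb Q$ in the *connected model*, and let $M_n=\mathbb Z/p_n\mathbb Z$ in the *profinite model*. Let $\ell\in\mathbb Z^d$ act on $M_n$ as multiplication by the unit $\xi_n^\ell=\prod_i\xi_{n,i}^{\ell_i}$. Let $T$ be the dual action on the character group of $M=\bigoplus_n M_n$. For $d=1$ the profinite model is the construction of [HW].

The character group is compact and metrizable because $M$ is countable. In the connected model $M$ is torsion-free, so the character group is connected.

The connected model is also mixing. The primes $\xi_{n,1},\dots,\xi_{n,d}$ are multiplicatively independent. Hence, for nonzero $\chi,\chi'\in M$, at most one $\ell$ sends $\chi$ to $\chi'$. Mixing follows from the orthogonality of characters.

Put $P_n=\prod_{k\mid n}p_k$.

**Lemma 1.** *In both models, $a_n(T)=E_nP_n+V_n$. The numbers $E_n$ and $V_n$ are determined by $n$ and the $p_k$ with $k\mid n$, $k<n$. They satisfy $V_1=0$ and*
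$$1\le E_n\le n^{\tau(n)},\qquad 0\le V_n\le n^{d^2+\tau(n)}\max_{k\mid n,\ k<n}P_k\quad(n>1).$$

*Proof.* Let $L$ have index $n$, and let $m\mathbb Z$, with $m\ge1$, be its projection to the first coordinate. Then $m\mid n$, with $m=n$ only for $L_n=n\mathbb Z\times\mathbb Z^{d-1}$. By duality,
$$F_T(L)=\prod_k\Big|M_k\Big/\sum_{\ell\in L}(\xi_k^\ell-1)M_k\Big|.$$

Suppose $p_k>1$. Then $\xi_k^\ell\equiv1\pmod{p_k}$ if and only if $k\mid\ell_1$. So the $k$-th factor is $1$ unless $k\mid m$. If $k\mid m$, the factor is $p_k^{e_k}$ with $e_k\ge1$. Since $(n,0,\dots,0)\in L$ and $p_k$ is odd, lifting the exponent gives
$$e_k\le v_{p_k}(\xi_{k,1}^n-1)=1+v_{p_k}(n).$$

Hence $F_T(L)=E(L)P_m$ with $1\le E(L)\le n^{\tau(n)}$. A prime $p_n$ does not divide $n$, so $E(L)$ does not depend on $p_n$.

Put $E_n=E(L_n)$, and let $V_n$ be the contribution of the other subgroups of index $n$. Each such subgroup contains $n\mathbb Z^d$ and is generated modulo $n\mathbb Z^d$ by $d$ elements. So there are at most $n^{d^2}$ of them. ∎

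## 3. Interpolation on the sets $\{n:\varphi(n)\le x\}$

For $x\ge1$ put
$$D_x=\{n-1:\ n\ge1,\ \varphi(n)\le x\},\qquad \lambda(z)=-\log(1-z)=\sum_{k\ge1}\frac{z^k}{k}.$$

**Lemma 2.** *There is an absolute constant $c_0\ge1$ such that, for all $x\ge1$ and $t>0$,*
$$\#\{u\in D_x:u>t\}\le c_0x^2/t .$$
*In particular, $|D_x|\le(c_0+2)x$, and the $i$-th largest element of $D_x$ is at most $c_0x^2/i$.*

*Proof.* Write $(n/\varphi(n))^2=\sum_{k\mid n}g(k)$. The function $g$ is nonnegative, multiplicative and supported on squarefree integers, and $g(p)=(p/(p-1))^2-1=O(1/p)$. Hence
$$\sum_{n\le t}(n/\varphi(n))^2\le ct,\qquad c=\sum_k g(k)/k<\infty.$$
So at most $(x/t)^2\cdot2ct=2cx^2/t$ integers $n\in(t,2t]$ have $\varphi(n)\le x$. Summing over $t,2t,4t,\dots$ gives the result with $c_0=4c$. ∎

**Lemma 3.** *For every $\delta>0$ there is $K\ge1$ with the following property. For all sufficiently large $x$ and every $m\in D_x$, there are real polynomials $A_m,B_m$ of degree at most $Kx$ such that $\|A_m\|+\|B_m\|\le e^{\delta x}$ and, for $k\in D_x$,*
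$$[z^k](A_m+B_m\lambda)=\begin{cases}1&k=m,\\0&k\ne m.\end{cases}$$

*Proof.* Put $c_1=2e\sqrt{c_0}$. Choose $\eta\in(0,1]$ with $4\eta\log(c_1/\eta)\le\delta/2$, and put $K=c_0/\eta$. If $m\le Kx$, take $A_m=z^m$ and $B_m=0$.

Suppose $m>Kx$. Let $J=\{u\in D_x:u>Kx,\ u\ne m\}$ and $j=|J|$. By Lemma 2, $j\le\eta x\le Kx$. Define real numbers $b_i$ by the partial fraction expansion
$$\rho(Y):=\prod_{u\in J}\frac{Y-u}{m-u}\ \prod_{i=0}^{j}\frac{m-i}{Y-i}=\sum_{i=0}^j\frac{b_i}{Y-i},$$
and put $B_m=\sum_{i=0}^j b_iz^i$. For $k>j$ we have $[z^k](B_m\lambda)=\rho(k)$. This equals $1$ at $k=m$ and $0$ on $J$.

Let $-A_m$ be the sum of the terms of $B_m\lambda$ of degree at most $Kx$. Then the interpolation conditions hold, and $\|A_m\|\le(Kx+1)\|B_m\|$.

It remains to bound $\|B_m\|$. Taking residues, and using $|i-u|\le u$ for $u\in J$, gives
$$|b_i|\le\frac{m^{j+1}}{i!\,(j-i)!}\prod_{u\in J}\frac{u}{|m-u|}.$$
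Therefore
$$\|B_m\|\le m\,\frac{2^j}{j!}\,\prod_{u\in J}u\ \prod_{u\in J}\frac{m}{|m-u|}.\tag{1}$$
By Lemma 2, $m\le c_0x^2$ and $\prod_{u\in J}u\le(c_0x^2)^j/j!$.

Put $\Phi(k)=(4c_0x^2)^k/(k!)^2$. In the last product in (1), each $u\le m/2$ contributes at most $2$. Let $\nu$ be the number of $u\in J$ with $u>m/2$. Then $\nu\le j$, and $\nu m\le2c_0x^2$ by Lemma 2. These $u$ are distinct integers different from $m$, so the $i$-th nearest to $m$ is at distance at least $i/2$. Their total contribution is therefore at most
$$\frac{(2m)^\nu}{\nu!}\le\frac{(2m\nu)^\nu}{(\nu!)^2}\le\Phi(\nu),$$
where all three expressions are $1$ if $\nu=0$. Thus (1) gives $\|B_m\|\le c_0x^2\,\Phi(j)\Phi(\nu)$.

For $k\ge1$ we have $\Phi(k)\le(c_1x/k)^{2k}$, and the right side increases with $k$ on $(0,x]$. So $\Phi(k)\le(c_1/\eta)^{2\eta x}$ for $0\le k\le\eta x$. It follows that
$$\|A_m\|+\|B_m\|\le(Kx+2)\,c_0x^2e^{\delta x/2}\le e^{\delta x}$$
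for large $x$. ∎

An infinite sum of these interpolants need converge only near the unit disc. To obtain continuation along all paths, we replace polynomials in $z$ by polynomials in a bounded multivalued function. Let $\mathbb D$ be the open unit disc.

**Lemma 4.** *Let $r>1$ and $0<s<1$. There are a finite set $S\subset\{|z|=r\}$ and a holomorphic covering map $\psi:\mathbb D\to\mathbb C\setminus S$, with real Taylor coefficients, such that $\psi(0)=0$ and $|\psi(v)|\le r$ for $|v|\le s$.*

*Proof.* For $k\ge1$ let $S_k=\{z:z^{2^k}=r^{2^k}\}$. Let $\psi_k:\mathbb D\to\mathbb C\setminus S_k$ be the universal covering map with $\psi_k(0)=0$ and $\psi_k'(0)>0$. This map is unique and $S_k$ is invariant under conjugation, so $\psi_k$ has real coefficients.

All the $\psi_k$ omit $\pm r$ and fix $0$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic function $\psi_\infty$ with $\psi_\infty(0)=0$.

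If $\psi_\infty$ is nonconstant, Hurwitz's theorem shows that it omits the increasing union $\bigcup_kS_k$. This set is dense in the circle $|z|=r$. The image of $\psi_\infty$ is open, connected and contains $0$, so it lies in $|z|<r$. The same conclusion is trivial if $\psi_\infty$ is constant. Hence $\max_{|v|\le s}|\psi_\infty(v)|<r$, and some $\psi_k$ has the required property. ∎

**Proposition 5.** *Let $\varepsilon>0$. There are a finite set $\Sigma_0$ with $\Sigma_0\cap\{|z|\le1\}=\{1\}$, a number $x_0$, and real power series $g_n$, one for each $n$ with $\varphi(n)>x_0$, with the following properties.*

* *(a) $[z^{n-1}]g_n=1$, and $[z^{k-1}]g_n=0$ whenever $k\ne n$ and $\varphi(k)\le\varphi(n)$.*
* *(b) $|[z^{k-1}]g_n|\le e^{\varepsilon\varphi(n)}/k$ for all $k\ge1$.*
* *(c) If $\sum_n|t_n|e^{\varepsilon\varphi(n)}<\infty$, then the coefficientwise sum $\sum_nt_ng_n$ continues outside $\Sigma_0$.*

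*Proof.* Put $\delta=\varepsilon/6$ and take $K$ from Lemma 3. Apply Lemma 4 with $r=e^{\delta/K}$ and $s=r^{-1/2}$, and put $\Sigma_0=S\cup\{1\}$.

Let $w$ be the local inverse of $\psi$ with $w(0)=0$. It has real coefficients. By path lifting it continues outside $S$, and all its values lie in $\mathbb D$. In particular $w$ is holomorphic on $|z|<r$, where $\psi(w(z))=z$. Schwarz's lemma gives $|w(z)|\le1/r=s^2$ for $|z|\le1$.

*Step 1: approximating a polynomial.* Let $G$ be a real polynomial of degree at most $Kx$ with $\|G\|\le e^{\delta x}$. On $|v|\le s$ we have
$$|G(\psi(v))|\le e^{\delta x}r^{Kx}=e^{2\delta x}.$$
So the $i$-th Taylor coefficient of $G\circ\psi$ has modulus at most $e^{2\delta x}s^{-i}$.

Let $G^*$ be the Taylor polynomial of $G\circ\psi$ of order $N=\lfloor3\delta x/\log(1/s)\rfloor$. Since $s^{-N}\le e^{3\delta x}$ and $s^{N+1}\le e^{-3\delta x}$, we get
$$\|G^*\|\le\frac{e^{5\delta x}}{1-s},\qquad\sup_{|z|\le1}|G(z)-G^*(w(z))|\le\frac{e^{-\delta x}}{1-s}.\tag{2}$$

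*Step 2: restoring exact interpolation.* For $m\in D_x$ put
$$f_m=A_m^*\circ w+(B_m^*\circ w)\lambda.$$
The coefficient sequence of $\lambda$ has $\ell^2$-norm less than $2$. By (2), Parseval's identity and Cauchy–Schwarz, every coefficient of $f_m-(A_m+B_m\lambda)$ has modulus at most $3e^{-\delta x}/(1-s)$.

Consider the matrix $\Gamma=([z^k]f_m)_{m,k\in D_x}$. Since $|D_x|=O(x)$, the absolute row sums of $\Gamma-I$ are at most $1/2$ for large $x$. Then $\Gamma$ is invertible, and the absolute row sums of $\Gamma^{-1}$ are at most $2$.

Take $x=\varphi(n)$ and define
$$g_n=\sum_{m\in D_x}(\Gamma^{-1})_{n-1,m}\,f_m.$$
Then (a) holds. Moreover
$$g_n=\tilde A_n\circ w+(\tilde B_n\circ w)\lambda,\qquad\|\tilde A_n\|+\|\tilde B_n\|\le\frac{4e^{5\delta\varphi(n)}}{1-s},\tag{3}$$
for some real polynomials $\tilde A_n,\tilde B_n$.

*Step 3: proof of (b).* Since $|w|<1$ on $|z|<r$, the $i$-th coefficients of $\tilde A_n\circ w$ and $\tilde B_n\circ w$ have modulus at most $\|\tilde A_n\|r^{-i}$ and $\|\tilde B_n\|r^{-i}$. For $0\le i\le k-2$ we have $k\le(i+2)(k-1-i)$. Hence
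$$|[z^{k-1}]g_n|\le\|\tilde A_n\|r^{1-k}+\|\tilde B_n\|\sum_{i=0}^{k-2}\frac{r^{-i}}{k-1-i}\le\frac{\|\tilde A_n\|+\|\tilde B_n\|}{k}\sum_{i\ge0}(i+2)r^{-i}.$$
By (3), this gives (b) once $x_0$ is large.

*Step 4: proof of (c).* By (3), the series $\sum t_n\tilde A_n$ and $\sum t_n\tilde B_n$ converge uniformly on $\mathbb D$ to holomorphic functions $\tilde A$ and $\tilde B$. Therefore
$$\sum_n t_ng_n=\tilde A\circ w+(\tilde B\circ w)\lambda.$$
The function $w$ continues outside $S$ with values in $\mathbb D$, and $\lambda$ continues outside $\{1\}$. This proves (c). ∎

## 4. Proof of Theorem A

We use the prime number theorem for arithmetic progressions in short intervals, in the following form [TZ, §1.2]. Fix $A\ge1$ and $\epsilon>0$. As $x\to\infty$,
$$\sum_{\substack{x-h<p\le x\\ p\equiv a\ (\mathrm{mod}\ q)}}\log p\sim\frac h{\varphi(q)},$$
uniformly for $q\le(\log x)^A$, $(a,q)=1$ and $x^{7/12+\epsilon}(\log x)^A\le h\le x$. We need only this consequence:

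> **(P)** There is $y_0\ge2$ such that, whenever $y\ge y_0$ and $1\le n\le(\log y)^2$, the interval $(y,\,y+y^{3/4}]$ contains at least two primes congruent to $1$ modulo $n$.

Put $\gamma=\log C$. Apply Proposition 5 with $\varepsilon=\gamma/16$, and put $\Sigma=C^{-1}\Sigma_0$. Fix $d$, $\alpha$ and one of the two models of §2.

### Step 1: initial choices

For all but finitely many $n$, (P) gives an odd prime $q_n\equiv1\pmod n$ in $(C^{\varphi(n)},2C^{\varphi(n)}]$. Put $q_n=1$ for the remaining $n$. Then $\log q_n-\gamma\varphi(n)$ is bounded.

Since $\sum_{k\mid n}\varphi(k)=n$, there is a constant $H$ such that, for all $n\ge1$,
$$\Big|\sum_{k\mid n}\log q_k-\gamma n\Big|\le Hn^{1/4},\qquad\tau(n)\log n+|\log\alpha|+\log4\le Hn^{1/4}.\tag{4}$$

With $H$ fixed, choose $x_1\ge\max(x_0,1)$ so large that
$$\sum_{\varphi(n)>x_1}e^{-\gamma\varphi(n)/16}\le\frac18\tag{5}$$
and that every $n$ with $\varphi(n)>x_1$ satisfies
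$$n^{d^2+\tau(n)}\exp\big(\gamma n/2+Hn^{1/4}\big)\le\alpha C^n/4,\tag{6}$$
$$\gamma\varphi(n)/2\ge\max\big\{H(\tau(n)+1)n^{1/4},\ \sqrt n,\ \log y_0\big\}.\tag{7}$$
This is possible by the standard bounds for $\varphi$ and $\tau$.

Call $n$ *small* if $\varphi(n)\le x_1$, and *large* otherwise. Put $p_n=q_n$ for small $n$.

Order the positive integers by the value of $\varphi$, breaking ties by size, and write $\prec$ for this order. Every integer has finitely many predecessors. If $k\mid n$, then $\varphi(k)\mid\varphi(n)$, so every proper divisor of $n$ precedes $n$. By Lemma 1, the number $a_n=a_n(T)$ is determined once $p_k$ has been chosen for all $k\preceq n$.

### Step 2: the recursion

For large $n$, in the order $\prec$, we choose a prime $p_n$ and a real number $t_n$. Write
$$\beta_n=\alpha+\sum_{m\prec n,\ m\text{ large}}t_m\,[z^{n-1}]g_m .$$
We will arrange that
$$|\log P_n-\gamma n|\le Hn^{1/4},\tag{8}$$
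$$a_nC^{-n}=\beta_n+t_n,\qquad|t_n|\le2\alpha e^{-\gamma\varphi(n)/8}.\tag{9}$$
By (4), inequality (8) holds for all small $n$.

Let $n$ be large. Suppose that (8) holds for all its predecessors and that (9) holds for its large predecessors.

By Proposition 5(b), (9) and (5), we have $|\beta_n-\alpha|\le\alpha/4$. The numbers $E_n$ and $V_n$ are already determined. By Lemma 1, (8) and (6), we have $0\le V_n\le\alpha C^n/4$. Therefore
$$W_n:=\beta_nC^n-V_n\in[\alpha C^n/2,\ 2\alpha C^n].\tag{10}$$

Put $Q_n=\prod_{k\mid n,\,k<n}p_k$. Möbius inversion gives
$$\log Q_n=-\sum_{k\mid n,\ k<n}\mu(n/k)\log P_k,\qquad n-\varphi(n)=-\sum_{k\mid n,\ k<n}\mu(n/k)\,k .$$
Applying (8) to the proper divisors of $n$ yields
$$\log Q_n\le\gamma(n-\varphi(n))+H\tau(n)n^{1/4}.$$

Put $y_n=W_n/(E_nQ_n)$. By (10), Lemma 1, (4) and (7),
$$\log y_n\ge\gamma\varphi(n)-H(\tau(n)+1)n^{1/4}\ge\gamma\varphi(n)/2.\tag{11}$$
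By (7) again, $y_n\ge y_0$ and $n\le(\log y_n)^2$. So (P) offers at least two choices of a prime
$$p_n\equiv1\pmod n,\qquad y_n<p_n\le y_n+y_n^{3/4}.$$
Take any of them. Since $E_nP_n=W_np_n/y_n$,
$$0<E_nP_n-W_n\le W_n\,y_n^{-1/4}.\tag{12}$$

Define $t_n=a_nC^{-n}-\beta_n$. By Lemma 1, $t_n=(E_nP_n-W_n)C^{-n}$. So (10), (11) and (12) give (9).

They also give $\alpha C^n/2\le E_nP_n\le4\alpha C^n$. Hence
$$|\log P_n-\gamma n|\le\tau(n)\log n+|\log\alpha|+\log4,$$
and (8) follows from (4). This completes the recursion.

### Step 3: the zeta function

Let $T$ be the action attached to $(p_n)$ in §2. Define
$$f(z)=\frac{\alpha}{1-z}+\sum_{n\text{ small}}(a_nC^{-n}-\alpha)z^{n-1}+\sum_{m\text{ large}}t_mg_m(z).$$
The middle sum is a polynomial. By (9) and (5), $\sum|t_m|e^{\varepsilon\varphi(m)}\le\alpha/4$. So $f$ continues outside $\Sigma_0$, by Proposition 5(c).

We claim that $[z^{n-1}]f=a_nC^{-n}$ for every $n$. If $n$ is small, Proposition 5(a) gives $[z^{n-1}]g_m=0$ for all large $m$, and the claim follows. If $n$ is large, it gives $[z^{n-1}]g_n=1$ and $[z^{n-1}]g_m=0$ for $m\succ n$. The coefficient is then $\beta_n+t_n$, which equals $a_nC^{-n}$ by (9).

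Proposition 5(b) now gives $|a_nC^{-n}-\alpha|\le\alpha/(4n)$ for large $n$. This proves assertion (1).

We also have $\zeta_T'(z)/\zeta_T(z)=Cf(Cz)$, so
$$\zeta_T(z)=\exp\int_0^{Cz}f(v)\,dv .$$
Integration and exponentiation preserve continuation along paths. This proves assertion (2).

At each of infinitely many stages there are at least two choices of $p_n$. Two runs of the recursion that first differ at $n$ give different values of $a_n=E_nQ_np_n+V_n$. We therefore obtain a continuum of distinct zeta functions.

A series in $\mathbb Q[[z]]$ that is algebraic over $\mathbb C(z)$ is algebraic over $\mathbb Q(z)$, so there are only countably many such series. Discarding them proves assertion (3). ∎

Ward [W, §3] asked whether every exponential growth rate of periodic points is attained by an ergodic automorphism of a connected group. The question is raised again in [BJSW]. Our construction answers it.

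**Corollary 6.** *For every $c\in[0,\infty]$ there is a mixing automorphism $T$ of a compact connected metrizable abelian group with $\frac1n\log a_n(T)\to c$.*

*Proof.* For $0<c<\infty$, use Theorem A with $C=e^c$. For $c=\infty$, use the connected model with $p_n\ge e^{n^2}$. For $c=0$, use the dual of $x\mapsto2x$ on $\mathbb Q$, which has $a_n=1$ for all $n$. ∎

## 5. Proof of Theorem B

Here too we assign primes to periods. We now allow only two multipliers, $\xi$ and $-\xi$, so that all the primes fit into a module of rank at most two.

Let $(\mathcal O,\xi)$ be either $(\mathbb Z,2)$ or $(\mathbb F_3[t],t)$. Consider the primes of $\mathcal O$ that do not divide $\xi$. Their residue fields have odd characteristic. Divide them into sets $\mathcal P_{\rm odd}$ and $\mathcal P_{\rm even}$ according to the parity of the multiplicative order of $\xi$. We use two facts.

* If $n$ is odd, every prime factor of $\xi^n-1$ lies in $\mathcal P_{\rm odd}$.
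* For every $n\ge1$, every prime factor of $\xi^n+1$ lies in $\mathcal P_{\rm even}$. Indeed, modulo such a prime, a power of $\xi$ equals $-1$, which has order $2$.

Let $\mathcal P$ be one of these two sets. Let $\mathcal O_{\mathcal P}$ be the ring of fractions whose denominators have no prime factor in $\mathcal P$. Let $T^{\pm}_{\mathcal P}$ be the automorphism dual to multiplication by the unit $\pm\xi$ on $\mathcal O_{\mathcal P}$.

The underlying group is a one-dimensional solenoid when $\mathcal O=\mathbb Z$, and is zero-dimensional when $\mathcal O=\mathbb F_3[t]$. The automorphism is mixing because $\pm\xi$ is not a root of unity.

Its entropy is $\log2$ in the first case and $\log3$ in the second. To see this, note that $\mathcal O_{\mathcal P}$ is an increasing union of modules isomorphic to $\mathcal O[\xi^{-1}]$. So $T^\pm_{\mathcal P}$ is an inverse limit of copies of the natural extension of the circle map $x\mapsto\pm2x$, or of copies of the full $3$-shift.

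By duality, $a_n(T_{\mathcal P}^\pm)=|\mathcal O/b\mathcal O|$, where $b$ is the part of $(\pm\xi)^n-1$ composed of primes in $\mathcal P$. We write $T^\pm_{\rm odd}$ and $T^\pm_{\rm even}$ for these automorphisms. Products of them are mixing, their entropies add, and their periodic point counts multiply.

**(1)** Take $\mathcal O=\mathbb Z$ and $T=T^+_{\rm even}\times T^-_{\rm odd}$. For odd $n$, the two facts give $a_n=1$. For even $n$, the two factors contribute complementary parts of $2^n-1$, so $a_n=2^n-1$. Therefore
$$\log\zeta_T=\sum_{n\text{ odd}}\frac{z^n}n+\sum_{n\text{ even}}\frac{(2z)^n-z^n}{n}=\log(1+z)-\tfrac12\log(1-4z^2).$$

**(2)** Take $\mathcal O=\mathbb Z$ and $T=T^+_{\rm odd}\times T^-_{\rm even}$. Now $a_n=(2^n-1)(2^n+1)=4^n-1$ for odd $n$, and $a_n=2^n-1$ for even $n$. Therefore
$$\log\zeta_T=\tfrac12\log\frac{1+4z}{1-4z}-\tfrac12\log(1-4z^2)+\log(1-z).$$

**(3)** Take the same product as in (2), with $\mathcal O=\mathbb F_3[t]$. Then $a_n=9^n$ for odd $n$ and $a_n=3^n$ for even $n$. Therefore
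$$\log\zeta_T=\tfrac12\log\frac{1+9z}{1-9z}-\tfrac12\log(1-9z^2).$$

**(4)** Take $\mathcal O=\mathbb Z$ and $T=T^+_{\rm odd}$. Write $n=2^km$ with $m$ odd. The factorization
$$2^n-1=(2^m-1)\prod_{i=0}^{k-1}\big(2^{2^im}+1\big)$$
and the two facts give $a_n=2^m-1$. Thus $a_n=2^n-1$ for odd $n$, while $a_n<2^{n/2}$ for even $n$. Hence
$$\zeta_T(z)=\sqrt{\frac{1+2z}{1-2z}}\;e^{G(z)},$$
where $G$ is holomorphic on $|z|<2^{-1/2}$. This function has branch points at $\pm1/2$ and continues across the rest of the circle $|z|=1/2$. ∎

**Remarks.** Theorem 1.1 of [MW], in the numbering of the arXiv version, concerns ergodic automorphisms of zero-dimensional groups with finite entropy $h$. It asserts that if $\zeta_T$ has radius of convergence $e^{-h}$, then either $\zeta_T=(1-e^hz)^{-1}$ or $|z|=e^{-h}$ is a natural boundary. Example (3) satisfies the hypotheses and neither conclusion. So does $T^+_{\rm odd}$ over $\mathbb F_3[t]$, for which $a_n=3^m$ with $m$ the odd part of $n$. That statement therefore needs an additional hypothesis. Our examples do not conflict with the theorems of [MW] for $d\ge2$.

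The unequal growth along odd and even indices in (4) resembles a power series example in [BHN, §2]. That example shows that the stability hypothesis of [BHN] is necessary, but it is not realized there by a dynamical system.
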